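# Spectral gap and process-level large deviations for the 2D Navier–Stokes equations with a degenerate noise and an arbitrary bounded force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 2D Navier–Stokes equations on the torus, driven by a degenerate white noise and by a deterministic force that is only bounded and measurable in time. First, we prove a Ruelle–Perron–Frobenius theorem with an exponential rate and an analytic pressure, for potentials of up to quadratic growth. Second, we determine exactly for which forces the Donsker–Varadhan large deviation principle holds, prove it at the process level, and identify the rate function as a specific relative entropy. Third, when the noise is dominated by the first Fourier shell, we prove a full large deviation principle for the mean energy dissipation, with an explicit tail slope.

## 1. Introduction

Liu and Lu [LL23] proved two theorems for the 2D Navier–Stokes equations with a time-periodic force and a degenerate noise. One is a Ruelle–Perron–Frobenius (RPF) theorem for bounded potentials, without a rate of convergence. The other is a large deviation principle (LDP) for occupation measures, whose rate function is given as a Legendre transform. We remove the periodicity and strengthen both conclusions.

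Let $H$ be the space of mean-zero functions in $L^2(\mathbb T^2)$, $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$, with norm $\|\cdot\|$. Let $H_s$ be the Sobolev scale with norms $\|w\|_s=\|(-\Delta)^{s/2}w\|$. The vorticity equation is
$$dw+B(w,w)\,dt=\nu\Delta w\,dt+f(t)\,dt+G\,dW,\qquad B(u,v)=\mathcal Ku\cdot\nabla v. \tag{1.1}$$
Here $\mathcal K$ is the Biot–Savart operator, $f\in L^\infty(\mathbb R;H)$, and $GW=\sum_{l\le d}g_lW_l$ with smooth $g_l\in H$ and independent Brownian motions $W_l$.

Put $\widetilde B(u,v)=-B(u,v)-B(v,u)$ and $\mathcal G=\{g_l:B(g_l,g_l)=0\}$. Define
$$E_0=\operatorname{span}\{g_l\},\qquad E_{n+1}=E_n+\operatorname{span}\{\widetilde B(g,u):g\in\mathcal G,\ u\in E_n\}.$$
The noise is *saturating* if $\bigcup_nE_n$ is dense in $H$. Suppose the $g_l$ are nonzero multiples of $\cos k\cdot x$ and $\sin k\cdot x$, with $k$ in a finite set. Then saturation means that this set generates $\mathbb Z^2$ and contains two vectors of different lengths [HM06], so four Brownian motions suffice. Finally, set
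$$b=\|G^*(-\Delta)^{-1}\|_{H\to\mathbb R^d},\qquad \alpha_*=\frac{\nu^2}{2b^2}.$$
The three theorems below assume a saturating noise. They are short forms of Theorems 2.2–2.4.

**Exponential RPF theorem**

**Theorem A.** *Let $V\in C^1(H)$ satisfy $|V|+\|\nabla V\|\le C(1+\|w\|^2)$ and $V\le\alpha\|w\|^2+C$ for some $\alpha<\alpha_*$. There are probability measures $\Gamma_t$, positive functions $F_t$ and $\gamma>0$ such that, for $\phi\in C_b^1(H)$ and $t\ge s+1$,*
$$\Big|e^{-\int_s^t\Gamma_r(V)dr}\,\mathbf E\big[e^{\int_s^tV(w_r)dr}\phi(w_t)\,\big|\,w_s=w\big]-\Gamma_t(\phi)F_s(w)\Big|\le C(w,\phi)e^{-\gamma(t-s)}.$$

The oscillation of $V$ need not be small. The proof uses a one-step Lasota–Yorke inequality whose contraction constant is arbitrarily small. We combine it with Ruelle's lower bound argument in a single norm, in the spirit of Harris' theorem [HM08].

**Process-level large deviations**

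Call $f$ *generic* if $t^{-1}\int_0^t\delta_{f(r+\cdot)}dr$ converges, where translates of $f$ carry the weak-$*$ topology. Periodic, quasi-periodic and almost periodic forces are generic. So is almost every sample of a uniformly bounded stationary process.

**Theorem B.** *The occupation measures of $(w_r,f(r+\cdot))$ satisfy an LDP if and only if $f$ is generic. In that case the LDP holds at the process level, and its rate function is the specific relative entropy of the noise with respect to Wiener measure.*

**Large deviations of the energy dissipation**

The mean energy dissipation is $\nu D_t$, where $D_t=t^{-1}\int_0^t\|w_r\|^2dr$. Theorem B does not give an LDP for this unbounded observable. We say that the noise is *dominated by the first shell* if
$$GG^*e=b^2e\quad\text{whenever }-\Delta e=e. \tag{1.2}$$
An example is forcing with equal amplitudes on the wave vectors $(1,0),(0,1),(1,1)$.

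**Theorem C.** *If $f$ is generic and (1.2) holds, then $D_t$ satisfies the LDP with a convex good rate function $\mathcal J$, and $\mathcal J(x)/x\to\alpha_*$ as $x\to\infty$. In particular, the threshold $\alpha_*$ in Theorem A is sharp for such noises.*

We close with earlier work. Gourcy [Gou07] obtained the Donsker–Varadhan LDP for rough noise. The approach through Feynman–Kac asymptotics is due to Jakšić, Nersesyan, Pillet and Shirikyan [JNPS15, JNPS18]. It was extended to non-degenerate white noise in [Ner19] and to degenerate white noise in [NPX23]; see [WHZ26] for the Boussinesq system. An exponential rate for Feynman–Kac semigroups was proved in [MN18] for bounded non-degenerate kicks. Process-level LDPs are known for bounded noise [JNPS21] and for autonomous equations with non-degenerate white noise [Zha25]. For non-periodic forces, [LL22] proves mixing and limit theorems in the quasi-periodic case, and [LLSW26] proves mixing and a small-noise LDP when the determining modes are forced. To our knowledge, the exponential rate, the process-level LDP and Theorem C are new for degenerate white noise even when $f=0$.

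Several tools are borrowed. The gradient estimate follows the scheme of [HM06, NPX23]. The replacement of quantitative Malliavin bounds by dense range and compactness comes from [KNS20, LLL26, LL26]. Appendix B adapts the quadratic variation argument of [MP06] (see also [LLL26]) and the scaling argument of [AS06, GHM18].

**Notations.** $\mathbb B(u,r)$ is a closed ball in $H$, $\mathbb B_R=\mathbb B(0,R)$ and $\mathbb B=\mathbb B_1$. We write $\mu(\phi)=\int\phi\,d\mu$. The set $\mathcal P_{\eta,M}$ consists of the probability measures on $H$ with $\mu(e^{\eta\|\cdot\|^2})\le M$. A *weight* is a function
$$\mathfrak m(w)=\exp(a\|w\|_{-1}^2+\eta\|w\|^2),\qquad a\ge0,\ \eta>0.$$
We set $|\phi|_{\mathfrak m}=\sup|\phi|/\mathfrak m$ and $\|\phi\|_{\mathfrak m}=\sup(|\phi|+\|\nabla\phi\|)/\mathfrak m$, and $\mathfrak B=\{\phi\in C^1(H):\|\phi\|_{\mathfrak m}<\infty\}$. Finally, $\eta_0=\nu/(8\|G\|^2)$.

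## 2. Settings and main results

### 2.1. Time symbols and Feynman–Kac operators

Let $\beta_t$ be a continuous flow on a compact metric space $\Sigma$. Let $\sigma\mapsto f_\sigma\in L^\infty(\mathbb R;H)$ be weak-$*$ continuous, with $f_{\beta_t\sigma}=f_\sigma(t+\cdot)$. Every $f\in L^\infty(\mathbb R;H)$ arises in this way: take for $\Sigma$ the weak-$*$ closure of its translates. In [LL23], $\Sigma$ is a circle.

Let $\Omega$ and $\Omega_T$ be the spaces of continuous $\mathbb R^d$-valued paths starting at $0$, on $[0,\infty)$ and $[0,T]$ respectively. They carry Wiener measure $\mathbf P$, and $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. The solution of (1.1) with force $f_\sigma$ and initial value $w$ is $w_t=\Phi_{t,\sigma}(w,\omega)$. Its derivative in the direction $(\xi,\int_0^\cdot v)$ is $\varrho_t=J_{0,t}\xi+A_tv$, which solves
$$\partial_t\varrho=\nu\Delta\varrho+\widetilde B(w_t,\varrho)+Gv,\qquad\varrho_0=\xi. \tag{2.1}$$

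Throughout, we assume the following for all $w$, $\sigma$ and $T>0$.

**(H1)** Almost surely, $A_T:L^2(0,T;\mathbb R^d)\to H$ has dense range.

**(H2)** The law of $w_T$ has full support in $H$.

**Proposition 2.1.** *A saturating noise satisfies (H1) and (H2) for every $\Sigma$.*

This is proved in Appendix B. The bracket condition of [LL23] allows brackets of any two generated vectors. For Fourier noise it is equivalent to saturation. In that paper it is used to quote (H2) and a Malliavin matrix bound whose qualitative form is (H1). For non-saturating noises we keep (H1) and (H2) as hypotheses.

Let $\mathcal V$ be the set of $V\in C(H\times\Sigma)$ that are $C^1$ in $w$ and satisfy
$$|V|+\|\nabla V\|\le C(1+\|w\|^2),\qquad V\le\alpha\|w\|^2+C\ \text{ for some }\alpha<\alpha_*.$$
The Feynman–Kac operators
$$P^V_{t,\sigma}\phi(w)=\mathbf E\Big[\exp\Big(\int_0^tV(w_r,\beta_r\sigma)dr\Big)\phi(w_t)\Big]$$
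satisfy $P^V_{t+s,\sigma}=P^V_{t,\sigma}P^V_{s,\beta_t\sigma}$.

### 2.2. Main theorems

**Theorem 2.2.** *For $V\in\mathcal V$ there are a weight $\mathfrak m$, a weakly continuous family of probability measures $\Gamma_\sigma$, and a positive $F\in C(H\times\Sigma)$ such that*
$$\sup_\sigma\big(\Gamma_\sigma(\mathfrak m)+\|F_\sigma\|_{\mathfrak m}\big)<\infty,\qquad\Gamma_\sigma(F_\sigma)=1,$$
*and the following hold. If $V$ is bounded above, one may take $\mathfrak m=e^{\eta\|\cdot\|^2}$ with any $\eta<\eta_0$.*

1. *The function $\lambda^V(\sigma)=\Gamma_\sigma(V(\cdot,\sigma))$ is continuous. With $\lambda_{t,\sigma}=\exp\int_0^t\lambda^V(\beta_r\sigma)dr$,*
$$P^{V*}_{t,\sigma}\Gamma_\sigma=\lambda_{t,\sigma}\Gamma_{\beta_t\sigma},\qquad P^V_{t,\sigma}F_{\beta_t\sigma}=\lambda_{t,\sigma}F_\sigma.$$
*The eigen-triple is unique among those with the above bounds and normalization.*
2. *There are $C,\gamma>0$ such that, for all $\sigma$, $t\ge1$ and $\phi\in\mathfrak B$,*
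$$\big\|\lambda_{t,\sigma}^{-1}P^V_{t,\sigma}\phi-\Gamma_{\beta_t\sigma}(\phi)F_\sigma\big\|_{\mathfrak m}\le Ce^{-\gamma t}\|\phi\|_{\mathfrak m}.$$
*If $\phi\in C(H\times\Sigma)$ and $|\phi|\le C\mathfrak m$, the same difference for $\phi(\cdot,\beta_t\sigma)$ tends to zero in $|\cdot|_{\mathfrak m}$, uniformly in $\sigma$.*
3. *For each $\beta$-invariant probability $m$, the pressure $\int\lambda^Vdm$ is real-analytic on every finite-dimensional affine slice of $\mathcal V$.*

Since item 2 is uniform in $\sigma$, it contains both forward and pullback stability.

On $\mathcal Z=H\times\Omega\times\Sigma$ consider the continuous semiflow and its occupation measures
$$\Theta_t(w,\omega,\sigma)=(\Phi_{t,\sigma}(w,\omega),\theta_t\omega,\beta_t\sigma),\qquad\widehat\zeta_t=\frac1t\int_0^t\delta_{\Theta_r(w,\omega,\sigma)}dr.$$
The marginal of $\widehat\zeta_t$ on $H\times\Sigma$ is the occupation measure $\zeta_t$ of [LL23]. Its marginal on $\Sigma$ is deterministic and is denoted by $m_{t,\sigma}$. We call $\sigma$ *generic for $m$* if $m_{t,\sigma}\to m$.

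For a probability $\rho$ on $\mathcal Z$, let $\rho^0$ and $\rho^T$ be its marginals on $H\times\Sigma$ and $H\times\Omega_T\times\Sigma$. Put $\mathcal E_T(\rho)=\operatorname{Ent}(\rho^T\,|\,\rho^0\otimes\mathbf P)$, and
$$I_m(\rho)=\begin{cases}\lim_{T\to\infty}T^{-1}\mathcal E_T(\rho)&\text{if $\rho$ is $\Theta$-invariant with $\Sigma$-marginal $m$,}\\+\infty&\text{otherwise.}\end{cases}$$
The existence of this limit is part of the next theorem.

**Theorem 2.3.**

1. *Let $t_n\to\infty$, $\sigma_n\in\Sigma$ and $\mu_n\in\mathcal P_{\eta,M}$, and suppose $m_{t_n,\sigma_n}\to m$. With initial law $\mu_n$ and symbol $\sigma_n$, the measures $\widehat\zeta_{t_n}$ satisfy the LDP in the weak topology, with speed $t_n$ and good rate function $I_m$.*
2. *Fix $\sigma$ and an initial law in $\mathcal P_{\eta,M}$. Each of the families $\widehat\zeta_t$ and $\zeta_t$ satisfies an LDP as $t\to\infty$ if and only if $\sigma$ is generic for some $m$.*

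*Remarks.* (a) Because $\mu_n$ and $\sigma_n$ may vary, both bounds are uniform over $\mathcal P_{\eta,M}$. They are also uniform in $\sigma$ when $\beta$ is uniquely ergodic.

(b) The whole trajectory is a continuous function on $\mathcal Z$, so the contraction principle gives the LDP for its empirical process. It also gives the LDP for $\zeta_t$, with rate $\min\{I_m(\rho):\rho^0=\mu\}$. This rate is convex, so it equals the Legendre transform used in [LL23].

(c) The rate function is nontrivial. For $u\in\mathbb R^d$, the stationary state of the equation with force $f_\sigma+Gu$ gives a measure $\rho$ with noise $W_t+ut$ and $I_m(\rho)=|u|^2/2$. Averaging the equation shows that $\rho^0$ determines $Gu$.

**Theorem 2.4.** *Assume (1.2), and let $\sigma$ be generic for $m$. For $\alpha<\alpha_*$ put $\Lambda(\alpha)=\int\lambda^{\alpha\|\cdot\|^2}dm$. For every initial value $w\in H$, $D_t$ satisfies the LDP with the good rate function*
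$$\mathcal J(x)=\sup_{\alpha<\alpha_*}\big(\alpha x-\Lambda(\alpha)\big).$$
*Moreover, $\mathcal J(x)/x\to\alpha_*$ as $x\to\infty$, and $t^{-1}\log\mathbf Ee^{\alpha tD_t}\to\infty$ for $\alpha>\alpha_*$.*

Without (1.2), our proof gives the upper bound everywhere, but the lower bound only on the closure of the range of $\Lambda'$. We do not obtain the full LDP for $D_t$ in that case.

## 3. An exponential Ruelle–Perron–Frobenius theorem

We first treat a general functional of one time block. This generality is needed for the process-level LDP.

### 3.1. Uniform estimates

Fix $L\ge1$, and put $\tau=\beta_L$ and $N=\int_0^L\|w_r\|_1^2dr$. By (A.3), for any $q<\infty$ and $\varepsilon>0$ there is $\delta>0$ such that
$$\|e^{\delta N}\|_{L^q(\mathbf P)}\le Ce^{\varepsilon\|w\|^2}. \tag{3.1}$$
Let $\mathcal U_L$ consist of the continuous $U:H\times\Omega_L\times\Sigma\to\mathbb R$ that are $C^1$ in $(w,\omega)$ and satisfy, for every $\delta>0$,
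$$|U|\le C(1+N),\qquad|DU[\xi,v]|\le C_\delta e^{\delta N}(\|\xi\|+\|v\|_{L^2}).$$
Here $DU[\xi,v]$ is the derivative in the direction $(\xi,\int_0^\cdot v)$. Call $U\in\mathcal U_L$ *admissible* for $\mathfrak m$ if, for some $p>1$ and $\kappa\in(0,1)$,
$$\|e^U\mathfrak m(w_L)\|_{L^p(\mathbf P)}\le C\mathfrak m(w)^\kappa\qquad\text{for all }w,\sigma. \tag{3.2}$$
For such $U$ define
$$\mathcal L_\sigma\phi(w)=\mathbf E[e^U\phi(w_L)],\qquad\mathcal L^n_\sigma=\mathcal L_\sigma\mathcal L_{\tau\sigma}\cdots\mathcal L_{\tau^{n-1}\sigma}.$$

Differentiate under the expectation and use (3.1), (3.2), (A.1) and Hölder's inequality. For any $\kappa'\in(\kappa,1)$ this gives
$$|\mathcal L_\sigma\phi|+\|\nabla\mathcal L_\sigma\phi\|\le C\mathfrak m^{\kappa'}\|\phi\|_{\mathfrak m}. \tag{3.3}$$
The integrands are bounded in some $L^{p_1}$, $p_1>1$, locally uniformly in $w$. This justifies the differentiation and shows that $\mathcal L_\sigma$ maps $\mathfrak B$ into itself. It also shows that these operators preserve joint continuity in $(w,\sigma)$ of functions bounded by $C\mathfrak m$.

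**Lemma 3.1.** *The following hold uniformly in $\sigma$.*

(a) *For $\varepsilon>0$ there is a compact $K\subset H$ with $\mathcal L_\sigma(\mathfrak m\mathbf 1_{K^c})\le\varepsilon\mathfrak m$.*

(b) *For $\varepsilon>0$ there are a compact $K$ and $C$ with $\|\mathcal L_\sigma\phi\|_{\mathfrak m}\le\varepsilon\|\phi\|_{\mathfrak m}+C\sup_K|\phi|$.*

(c) *For a compact $K$ and $R,r>0$ there is $c>0$ with $\mathcal L_\sigma\mathbf 1_{\mathbb B(u,r)}\ge c$ on $\mathbb B_R$ for all $u\in K$.*

*Proof.* By (3.2) and (3.3), the bounds in (a) and (b) hold at all points outside a large ball $\mathbb B_R$. For $w\in\mathbb B_R$ the laws of $w_L$ are uniformly tight, by Proposition A.1(2). Hölder's inequality then gives (a).

For (b), let $w\in\mathbb B_R$ and $\|\xi\|\le1$. Let $p'$ be the exponent conjugate to $p$. Lemma B.1 provides a control $v$ with $\|J_{0,L}\xi-A_Lv\|_{L^{p'}}\le\delta$. Its integration by parts formula gives
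$$\nabla\mathcal L_\sigma\phi(w)\xi=\mathbf E\big[e^U\nabla\phi(w_L)(J_{0,L}\xi-A_Lv)\big]+\mathbf E\big[e^U\phi(w_L)Y\big],$$
where $Y=DU[\xi,-v]+D^*v$. Every moment of $Y$ is bounded uniformly in $w,\xi,\sigma$. The first term is at most $C_R\delta\|\phi\|_{\mathfrak m}$. The second term and $|\mathcal L_\sigma\phi(w)|$ are each at most
$$C_{R,\delta}\sup_K|\phi|+C_R\|\phi\|_{\mathfrak m}\big\|(1+|Y|)\mathbf 1_{\{w_L\notin K\}}\big\|_{L^{p'}}.$$
Choose first $\delta$ small, and then $K$ large by tightness. This proves (b).

For (c), there is a compact $K'$ that contains $w_{L/2}$ with probability at least $1/2$, for all $w\in\mathbb B_R$. The function $(w',u,\sigma)\mapsto\mathbf P(\|\Phi_{L/2,\sigma}(w')-u\|<r)$ is lower semicontinuous, and it is positive by (H2). It is therefore bounded below on $K'\times K\times\Sigma$. The Markov property gives $\mathbf P(w_L\in\mathbb B(u,r))\ge c_0$. Since $\mathbf E|U|\le C_R$, we have $\mathbf P(U<-2C_R/c_0)\le c_0/2$, and (c) follows. ∎

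### 3.2. The eigen-triple and its stability

**Proposition 3.2.** *Let $U$ be admissible. There are continuous families $\Gamma_\sigma$, $F_\sigma$ and $\lambda_\sigma>0$, with the bounds and normalization of Theorem 2.2, such that*
$$\mathcal L_\sigma^*\Gamma_\sigma=\lambda_\sigma\Gamma_{\tau\sigma},\qquad\mathcal L_\sigma F_{\tau\sigma}=\lambda_\sigma F_\sigma.$$
*They are unique in that class, and $F$ is bounded below by a positive constant on each $\mathbb B_R\times\Sigma$. The operators $\widehat{\mathcal L}^n_\sigma=\big(\prod_{j<n}\lambda_{\tau^j\sigma}\big)^{-1}\mathcal L^n_\sigma$ satisfy*
$$\|\widehat{\mathcal L}^n_\sigma\phi-\Gamma_{\tau^n\sigma}(\phi)F_\sigma\|_{\mathfrak m}\le Ce^{-\gamma n}\|\phi\|_{\mathfrak m}. \tag{3.4}$$

*Proof. Step 1: An invariant class of measures.* By Lemma 3.1(c), $\mathcal L_\sigma\mathbf 1_{\mathbb B}\ge c_R\mathbf 1_{\mathbb B_R}$ for each $R$. By (3.2), $\mathcal L_\sigma\mathfrak m\le\frac{c_1}2\mathfrak m+C_0\mathbf 1_{\mathbb B_R}$ for some $R$ and $C_0$. Put $M_0=\max(1,2C_0/c_R)$, and let
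$$\mathcal M=\{\mu\text{ a probability measure}:\mu(\mathfrak m)\le M_0\,\mu(\mathbb B)\}.$$
This set is weakly closed and contains $\delta_0$. For $\mu\in\mathcal M$,
$$\mu(\mathcal L_\sigma\mathfrak m)\le\tfrac12c_1M_0\,\mu(\mathbb B)+C_0\,\mu(\mathbb B_R)\le M_0\,\mu(\mathcal L_\sigma\mathbf 1_{\mathbb B}).$$
Hence $S_\sigma\mu:=\mathcal L_\sigma^*\mu/\ell$, where $\ell=\mu(\mathcal L_\sigma1)$, belongs to $\mathcal M$.

On $\mathcal M$ we have $\mu(\mathfrak m)\le M_0$ and $\mu(\mathbb B)\ge1/M_0$, so $\ell$ lies between two positive constants. By Lemma 3.1(a) and (c), the measures $\mu'=S_\sigma\mu$ satisfy, uniformly in $\mu\in\mathcal M$ and $\sigma$,
$$\mu'(\mathfrak m\mathbf 1_{K^c})\le\varepsilon\ \text{ for some compact }K=K_\varepsilon, \tag{3.5}$$
$$\inf_{u\in K}\mu'(\mathbb B(u,r))\ge c(K,r)>0\ \text{ for every compact }K\text{ and }r>0. \tag{3.6}$$

*Step 2: One-step contraction.* Put $T=\ell^{-1}\mathcal L_\sigma$. Then $\mu(T\phi)=\mu'(\phi)$ and $\mu(|T\phi|)\le\mu'(|\phi|)$. Averaging over balls of radius $r\le1$ and using (3.6), we get
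$$\sup_K|\phi|\le C_Kr\|\phi\|_{\mathfrak m}+c(K,r)^{-1}\mu'(|\phi|).$$
Together with Lemma 3.1(b), this gives a constant $D$ such that
$$\|T\phi\|_{\mathfrak m}\le\tfrac12\|\phi\|_{\mathfrak m}+D\mu'(|\phi|). \tag{3.7}$$

Let $\phi\ne0$ satisfy $\mu'(\phi)=0$. We distinguish two cases.

Suppose first that $\|\phi\|_{\mathfrak m}\le4D\mu'(|\phi|)$. Normalize so that $\mu'(\phi^\pm)=1/2$. By (3.5), a fixed compact set contains points $u_\pm$ with $\pm\phi(u_\pm)\ge1/4$. The gradient bound gives $\phi^\pm\ge1/8$ on $\mathbb B(u_\pm,r)$, for a fixed $r$. By Lemma 3.1(c), $T\phi^\pm\ge c$ on $\mathbb B$. Since $|T\phi|=T|\phi|-2\min(T\phi^+,T\phi^-)$, there is a fixed $\delta\in(0,1)$ with
$$\mu(|T\phi|)\le(1-\delta)\mu'(|\phi|).$$
Set $s=\delta/(2D)$ and $\mathcal N_\mu(\phi)=\mu(|\phi|)+s\|\phi\|_{\mathfrak m}$. By (3.7), $\mathcal N_\mu(T\phi)\le(1-\delta/2)\mathcal N_{\mu'}(\phi)$.

In the opposite case, (3.7) gives $\|T\phi\|_{\mathfrak m}\le\frac34\|\phi\|_{\mathfrak m}$. Hence
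$$\mathcal N_\mu(T\phi)\le\mathcal N_{\mu'}(\phi)-\frac s4\|\phi\|_{\mathfrak m}\le\Big(1-\frac{s}{4(M_0+s)}\Big)\mathcal N_{\mu'}(\phi).$$
In both cases, $\mathcal N_\mu(T\phi)\le e^{-\gamma}\mathcal N_{\mu'}(\phi)$ with a fixed $\gamma>0$.

Now take $\mu_0\in\mathcal M$, and put $\mu_{j+1}=S_{\tau^j\sigma}\mu_j$ and $Z_n=\mu_0(\mathcal L_\sigma^n1)$. Iterating (3.7) and the contraction gives
$$\|\mathcal L_\sigma^n\phi\|_{\mathfrak m}\le CZ_n\|\phi\|_{\mathfrak m},\qquad\|\mathcal L^n_\sigma(\phi-\mu_n(\phi))\|_{\mathfrak m}\le Ce^{-\gamma n}Z_n\|\phi\|_{\mathfrak m}. \tag{3.8}$$

*Step 3: The eigenmeasure.* Let $\tilde\mu_n$ and $\tilde Z_n$ come from another starting measure in $\mathcal M$. The first bound in (3.8) shows that $Z_n$ and $\tilde Z_n$ are comparable. Integrating the second against $\tilde\mu_0$ gives
$$|\tilde\mu_n(\phi)-\mu_n(\phi)|\le Ce^{-\gamma n}\|\phi\|_{\mathfrak m}.$$
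So the measures $S_{\tau^{-1}\sigma}\cdots S_{\tau^{-n}\sigma}\delta_0$ form a Cauchy sequence in $\mathfrak B^*$, uniformly in $\sigma$. They are tight by (3.5), so the limit is a measure $\Gamma_\sigma\in\mathcal M$. It satisfies $S_\sigma\Gamma_\sigma=\Gamma_{\tau\sigma}$.

The function $\sigma\mapsto\Gamma_\sigma(\phi)$ is continuous for $\phi\in\mathfrak B$, as a uniform limit of continuous functions. By (3.5), $\Gamma_\sigma(\phi(\cdot,\sigma))$ is then continuous whenever $\phi$ is jointly continuous and $|\phi|\le C\mathfrak m$. In particular, $\lambda_\sigma=\Gamma_\sigma(\mathcal L_\sigma1)$ is continuous.

*Step 4: The eigenfunction.* Apply (3.8) with $\mu_0=\Gamma_\sigma$. The function $\widehat{\mathcal L}^1_{\tau^n\sigma}1-1$ has zero $\Gamma_{\tau^n\sigma}$-mean, so
$$\|\widehat{\mathcal L}^{n+1}_\sigma1-\widehat{\mathcal L}^n_\sigma1\|_{\mathfrak m}\le Ce^{-\gamma n}.$$
The limit $F_\sigma\ge0$ of $\widehat{\mathcal L}^n_\sigma1$ is a jointly continuous normalized eigenfunction, and (3.8) gives (3.4).

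By (3.5) and $\Gamma_\sigma(F_\sigma)=1$, we have $F_\sigma\ge1/4$ on a ball of fixed radius centered in a fixed compact set. The eigenfunction relation and Lemma 3.1(c) now give the lower bound on $\mathbb B_R$.

*Step 5: Uniqueness.* Let $\Gamma'$ be another family of probability eigenmeasures with $\sup_\sigma\Gamma'_\sigma(\mathfrak m)<\infty$. Then $\inf_\sigma\Gamma'_\sigma(F_\sigma)>0$. Writing $\sigma'=\tau^{-n}\sigma$, we obtain from (3.4)
$$\Gamma'_\sigma(\phi)=\frac{\Gamma'_{\sigma'}(\widehat{\mathcal L}^n_{\sigma'}\phi)}{\Gamma'_{\sigma'}(\widehat{\mathcal L}^n_{\sigma'}1)}\longrightarrow\Gamma_\sigma(\phi).$$
Applying (3.4) to another normalized eigenfunction shows that it equals $F$. ∎

### 3.3. Analyticity of the pressure

The next proof is the usual implicit function argument for cocycles; compare [DFGV18].

**Proposition 3.3.** *Let $U$ be admissible and $Y\in\mathcal U_L^k$. For small $z\in\mathbb R^k$, $U+z\cdot Y$ is admissible for the same weight. If $\lambda^z_\sigma$ is its eigenvalue and $m'$ is a $\tau$-invariant probability, then $\int\log\lambda^z_\sigma\,m'(d\sigma)$ is real-analytic near $z=0$.*

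*Proof.* By (3.1) and Hölder's inequality, (3.2) holds for $U+z\cdot Y$ with constants uniform in small $z$. So $M_0$ can be chosen independently of $z$.

Let $\mathfrak E$ be the Banach space of jointly continuous complex families $\psi_\sigma$ that are bounded in $\mathfrak B$. Let $\mathfrak E_0$ be the subspace on which $\Gamma_\sigma(\psi_\sigma)=0$ for all $\sigma$. Expand $e^{z\cdot Y}$ and use (3.1) as in (3.3). This shows that $\psi\mapsto(\mathcal L_{z,\sigma}\psi_{\tau\sigma})_\sigma$ is a holomorphic family of bounded operators on $\mathfrak E$ near $0\in\mathbb C^k$.

Consider the following equation in $\mathfrak E_0$:
$$\psi_\sigma=\frac{\mathcal L_{z,\sigma}(F+\psi)_{\tau\sigma}}{\Gamma_\sigma\big(\mathcal L_{z,\sigma}(F+\psi)_{\tau\sigma}\big)}-F_\sigma.$$
It holds at $(z,\psi)=(0,0)$. There the $\psi$-derivative of the right side is $\psi\mapsto(\widehat{\mathcal L}^1_\sigma\psi_{\tau\sigma})_\sigma$, whose spectral radius on $\mathfrak E_0$ is less than one by (3.4). The implicit function theorem gives a holomorphic solution $\psi(z)$, real for real $z$. Let $\ell_z\in C(\Sigma)$ be the logarithm of the denominator. It is holomorphic in $z$.

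For real $z$, put $h(\sigma)=\Gamma^z_\sigma(F_\sigma+\psi_\sigma(z))$. This function is continuous, and for small $z$,
$$h\ge M_0^{-1}\inf_{\mathbb B\times\Sigma}F-M_0\|\psi(z)\|_{\mathfrak E}>0.$$
Applying $\Gamma^z_\sigma$ to the equation gives $\lambda^z_\sigma h(\tau\sigma)=e^{\ell_z(\sigma)}h(\sigma)$. Therefore $\int\log\lambda^z\,dm'=\int\ell_z\,dm'$. ∎

### 3.4. Proof of Theorem 2.2

*Step 1: Admissibility.* For $L\in[1,2]$, put $U=\int_0^LV(w_r,\beta_r\sigma)dr$. By (A.1), $U\in\mathcal U_L$. If $V$ is bounded above, (A.3) gives (3.2) with $a=0$ and any $\eta<\eta_0$.

In general, take $0<\alpha<\alpha'<\alpha_*$ with $V\le\alpha\|w\|^2+C$. Put $p_1=\alpha'/\alpha$ and $a=a_*/p_1$, where $a_*=\nu/(2b^2)$. Choose $p\in(1,p_1)$, define $q$ by $1/p=1/p_1+1/q$, and take $\eta\le\eta_0/q$. By (A.3) and (A.4),
$$\begin{aligned}\|e^U\mathfrak m(w_L)\|_{L^p}&\le C\big\|e^{\alpha\int_0^L\|w_r\|^2dr+a\|w_L\|_{-1}^2}\big\|_{L^{p_1}}\big\|e^{\eta\|w_L\|^2}\big\|_{L^q}\\&\le Ce^{(1-\delta)a\|w\|_{-1}^2+e^{-\nu}\eta\|w\|^2}.\end{aligned}$$
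Thus (3.2), (3.3) and Lemma 3.1(c) hold uniformly for $L\in[1,2]$. Let $\Gamma$ and $F$ be given by Proposition 3.2 with $L=1$.

*Step 2: Continuous time.* Fix $t\in[1,2]$. By the cocycle property, the normalizations of $P^{V*}_{t,\beta_{-t}\sigma}\Gamma_{\beta_{-t}\sigma}$ are eigenmeasures of the time-one operators. Their $\mathfrak m$-moments are bounded, so by uniqueness they equal $\Gamma_\sigma$. Hence
$$P^{V*}_{t,\sigma}\Gamma_\sigma=\lambda_{t,\sigma}\Gamma_{\beta_t\sigma},\qquad\text{where }\lambda_{t,\sigma}:=\Gamma_\sigma(P^V_{t,\sigma}1).$$
Likewise, $\lambda_{t,\sigma}^{-1}P^V_{t,\sigma}F_{\beta_t\sigma}$ is a normalized eigenfunction, so it equals $F_\sigma$.

Composition extends both relations to $t\ge1$. They extend to $t<1$ by inserting one time-one step. The numbers $\lambda_{t,\sigma}$ form a multiplicative cocycle, bounded above and below for $t\le2$. Writing the exponential as the integral of its time derivative gives
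$$\lambda_{t,\sigma}=1+\int_0^t\Gamma_\sigma\big(P^V_{r,\sigma}V(\cdot,\beta_r\sigma)\big)dr=1+\int_0^t\lambda_{r,\sigma}\lambda^V(\beta_r\sigma)dr.$$
This proves item 1. For the estimate in item 2, write $t=s+n$ with $s\in[1,2)$, and combine (3.3) with (3.4).

The construction of $\Gamma$ does not involve $\mathfrak m$, so $\lambda^V$ does not depend on the weight. Since $\int\lambda^Vdm=\int\log\lambda_{1,\sigma}\,dm$, item 3 follows from Proposition 3.3.

*Step 3: Continuous observables.* We have $\mathcal L_\sigma\mathfrak m\le C\mathfrak m^\kappa$ and $\mathfrak m^\kappa\in\mathfrak B$. By positivity, the operators $\widehat{\mathcal L}^n_\sigma$ are therefore uniformly bounded for $|\cdot|_{\mathfrak m}$.

Let $\phi$ be jointly continuous with $|\phi|\le\mathfrak m$, and take $K$ as in Lemma 3.1(a). The Stone–Weierstrass theorem and smooth cutoffs give a family $\phi'$, bounded in $\mathfrak B$, with $|\phi'|\le2\mathfrak m$ everywhere and $|\phi-\phi'|\le\varepsilon\mathfrak m$ on $K\times\Sigma$. Then $\mathcal L_\sigma|\phi-\phi'|\le C\varepsilon\mathfrak m$ and $\Gamma_\sigma(|\phi-\phi'|)\le C\varepsilon$. Apply the exponential estimate to $\phi'$ and let $\varepsilon\to0$. ∎

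## 4. A process-level Donsker–Varadhan principle

We use standard results from [DZ], in particular the Gärtner–Ellis theorem. It states that if the scaled logarithmic moment generating functions of random vectors in $\mathbb R^k$ converge to a finite differentiable function, then the LDP holds with its Legendre transform.

Decreasing $\eta$ if necessary, assume $\eta<\eta_0$, and put $\mathfrak m=e^{\eta\|\cdot\|^2}$. Let $\mathcal A$ be the algebra of finite sums of functions
$$v\big(\langle w,e_1\rangle,\dots,\langle w,e_k\rangle,\omega(s_1),\dots,\omega(s_k)\big)\psi(\sigma),\qquad v\in C_b^1,\ e_i\in H,\ \psi\in C(\Sigma).$$
It separates probability measures on $\mathcal Z$.

### 4.1. The pressure

Let $V\in\mathcal A$ depend on $\omega$ only through $[0,T_0]$, where $T_0\ge1$. For $L>T_0$, put $U_L=\int_0^{L-T_0}V\circ\Theta_r\,dr$. This function is bounded and lies in $\mathcal U_L$, so it is admissible by (A.3). Denote its eigenvalue by $\lambda^L$.

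**Lemma 4.1.** *Uniformly in $t\ge0$, $\sigma\in\Sigma$ and $\mu\in\mathcal P_{\eta,M}$,*
$$\Big|\log\mathbf E_{\mu,\sigma}e^{t\widehat\zeta_t(V)}-\frac1L\int_0^t\log\lambda^L_{\beta_s\sigma}\,ds\Big|\le\frac{T_0\|V\|_\infty}Lt+C(L,V,\eta,M). \tag{4.1}$$

*Proof.* Let $n=\lfloor t/L\rfloor$ and $r\in[0,L]$. By (A.2), the law of $w_r$ lies in a fixed $\mathcal P_{\eta,M'}$. The integral of $F$ against this law is therefore bounded above and below. By (3.4),
$$\log\mathbf E_{\mu,\sigma}\exp\sum_{j<n}U_L\circ\Theta_{r+jL}=\sum_{j<n}\log\lambda^L_{\beta_{r+jL}\sigma}+O(1). \tag{4.2}$$
The sum on the left differs from $t\widehat\zeta_t(V)$ by at most $\|V\|_\infty(T_0t/L+3L)$. Average over $r\in[0,L]$. ∎

Under the hypotheses of Theorem 2.3(1), the limit $Q(V)=\lim_nt_n^{-1}\log\mathbf E e^{t_n\widehat\zeta_{t_n}(V)}$ therefore exists for $V\in\mathcal A$, and
$$|Q(V)-L^{-1}m(\log\lambda^L)|\le T_0\|V\|_\infty/L. \tag{4.3}$$
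Define $I(\rho)=\sup_{V\in\mathcal A}(\rho(V)-Q(V))$.

### 4.2. Proof of Theorem 2.3

*Step 1: Exponential tightness and the upper bound.* Let $\Xi_k(\omega)$ be the $C^{1/4}$ norm of $\omega$ on $[0,k]$. It has Gaussian tails. Jensen's inequality and independence of increments give
$$\mathbf E\exp\int_0^{nk}\Xi_k(\theta_r\omega)dr\le(\mathbf Ee^{k\Xi_k})^n.$$
Together with (A.2), this yields constants $C_k$, $k\ge0$, with the following property. For $\ell,t\ge1$, outside an event of probability at most $Ce^{-\ell t}$,
$$\widehat\zeta_t(\|w\|_1^2)\le C_0(1+\ell),\qquad\widehat\zeta_t(\Xi_k)\le C_k+\ell+k\quad\text{for all }k\ge1.$$
These conditions define a tight set of measures, so $\widehat\zeta_{t_n}$ is exponentially tight. Chebyshev's inequality gives the upper bound with rate $I$ on compact sets, and hence on closed sets.

*Step 2: The lower bound.* Let $V=(V_1,\dots,V_k)\in\mathcal A^k$ be nonzero. Put $X_n=\widehat\zeta_{t_n}(V)$ and $x=\rho(V)$, and let $\Lambda^*$ be the Legendre transform of $z\mapsto Q(z\cdot V)$. Then $\Lambda^*(x)\le I(\rho)$.

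Given $L$, put $\delta=T_0\sup|V|/L$ and
$$X_n^L=t_n^{-1}\sum_{j<\lfloor t_n/L\rfloor}U_L\circ\Theta_{jL}.$$
Then $|X_n-X_n^L|\le\delta+o(1)$ deterministically.

Every subsequence has a further subsequence along which the empirical measures of $(\tau^j\sigma_n)_{j<\lfloor t_n/L\rfloor}$ converge to a $\tau$-invariant measure $m'$. Along it, by (4.2), the scaled logarithmic moment generating functions of $X_n^L$ converge to
$$\Lambda_L(z)=L^{-1}\int\log\lambda^{z\cdot U_L}\,dm'.$$
This function is analytic on $\mathbb R^k$ by Proposition 3.3. So $X_n^L$ satisfies the LDP with rate $\Lambda_L^*$ along that subsequence.

Since $Q(z\cdot V)\le\Lambda_L(z)+\delta|z|$, convex duality gives
$$\Lambda^*(x)\ge(\Lambda_L+\delta|\cdot|)^*(x)=\min_{|y-x|\le\delta}\Lambda_L^*(y).$$
Apply the lower bound for $X_n^L$ to the $\delta$-ball around a minimizer $y$. As the initial subsequence was arbitrary,
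$$\liminf_nt_n^{-1}\log\mathbf P(|X_n-x|<4\delta)\ge-I(\rho).$$
Taking $L$ large, we obtain the lower bound for every neighborhood of $\rho$ in the topology generated by $\mathcal A$.

On compact sets of measures this topology coincides with the weak topology. Step 1 therefore extends the lower bound to weak neighborhoods. Thus the LDP holds, and $I$ is good by exponential tightness.

*Step 3: The inequality $I\ge I_m$.* We follow the duality argument of [DV83]. By Varadhan's lemma, $Q(V)$ exists for all $V\in C_b(\mathcal Z)$, and $I(\rho)\ge\rho(V)-Q(V)$. For every real $c$,
$$Q(c(V\circ\Theta_s-V))=0,\qquad Q(c\psi)=c\,m(\psi)\quad\text{for }\psi\in C(\Sigma).$$
Hence $I(\rho)=\infty$ unless $\rho$ is invariant with $\Sigma$-marginal $m$.

Let $Y\in C_b(H\times\Omega_T\times\Sigma)$, and put $Y'=Y-\log\int e^Yd\mathbf P$. The Markov property gives $\mathbf E\exp\sum_{j<n}Y'\circ\Theta_{r+jT}=1$ for every $r$. Averaging over $r\in[0,T]$ with Jensen's inequality yields $Q(Y'/T)\le0$. Consequently,
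$$T\,I(\rho)\ge\rho(Y')\ge\rho(Y)-\log(\rho^0\otimes\mathbf P)(e^Y).$$
The supremum over $Y$ gives $I(\rho)\ge\mathcal E_T(\rho)/T$ for every $T$.

*Step 4: The inequality $I\le I_m$.* Let $\rho$ be invariant with $\Sigma$-marginal $m$, and let $V\in\mathcal A$. Put $S=\int_0^{T-T_0}V\circ\Theta_r\,dr$. The entropy inequality, applied to $S-\log\mathbf E_{w,\sigma}e^S$, gives
$$(T-T_0)\rho(V)\le\mathcal E_T(\rho)+\int\log\mathbf E_{w,\sigma}e^S\,\rho^0(dw,d\sigma).$$
The integrand divided by $T$ is bounded by $\|V\|_\infty$. Use (4.1) with $\mu=\delta_w$, Fatou's lemma, the invariance of $m$, and (4.3). We obtain
$$\rho(V)\le\liminf_{T\to\infty}T^{-1}\mathcal E_T(\rho)+Q(V)+2T_0\|V\|_\infty/L.$$
Let $L\to\infty$ and take the supremum over $V$. With Step 3, this shows that $\lim_T T^{-1}\mathcal E_T(\rho)$ exists and equals $I(\rho)$. Item 1 is proved.

*Step 5: Proof of item 2.* Sufficiency follows from item 1 and the contraction principle. Conversely, suppose that either family satisfies an LDP. The upper bound on the whole space shows that some measure has finite rate. Let $m$ be its $\Sigma$-marginal. By the lower bound, for each neighborhood $\mathcal O$ of $m$, the event $\{m_{t,\sigma}\in\mathcal O\}$ has positive probability for all large $t$. This event is deterministic, so $m_{t,\sigma}\to m$. ∎

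## 5. Large deviations of the energy dissipation

We first bound the cost of keeping the flow at a large amplitude. The key fact is that forcing on the first shell does not enter the balance for enstrophy minus energy, as in Marchioro's theorem [Mar86].

**Lemma 5.1.** *Assume (1.2). There is $C$ such that, for $R\ge1$, $t\ge t_0(R)$, $w\in\mathbb B_2$ and $\sigma\in\Sigma$,*
$$\mathbf P\big(|D_t-R^2|\le CR^{3/2}\big)\ge e^{-(\alpha_*R^2+1)t}.$$

*Proof.* Let $\Pi$ be the projection onto $\ker(\Delta+1)$. Write $r=\|\Pi w\|$, $y=w-\Pi w$ and $n=\Pi w/r$. When $r=0$, let $n$ be a fixed unit vector of $\Pi H$. Put $u=\nu Rb^{-2}G^*n$. By (1.2), $Gu=\nu Rn$ and $|u|^2=2\alpha_*R^2$.

By Girsanov's theorem, $\widetilde W=W-\int u$ is a Brownian motion under a measure $\widetilde{\mathbf P}$ with
$$d\mathbf P/d\widetilde{\mathbf P}=\exp\Big(-\int_0^tu\,d\widetilde W-\alpha_*R^2t\Big).$$
Under $\widetilde{\mathbf P}$, the equation has the additional force $\nu Rn$. Write $\overline X=t^{-1}\widetilde{\mathbf E}\int_0^tX_s\,ds$, and take $t\ge R$. The constants below do not depend on $R$.

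Neither the nonlinearity nor the additional force changes $\|w\|^2-\|w\|_{-1}^2\ge0$. Since $\|y\|_1^2\ge2\|y\|^2$, the drift of this quantity is at most $-\nu\|y\|^2+C$. Therefore
$$\overline{\|y\|^2}\le C. \tag{5.1}$$
The drift of $\|w\|_{-1}^2$ is at most $-2\nu\|w\|^2+(2\nu R+C)\|w\|+C$. Therefore
$$\overline{\|w\|^2}\le(R+C)^2,\qquad\widetilde{\mathbf E}r_t\le CR. \tag{5.2}$$

Next, $B(\Pi w,\Pi w)=0$, and antisymmetry gives $\langle B(w,w),n\rangle=\langle B(y,y),n\rangle=O(\|y\|^2)$. Apply Itô's formula to $(\varepsilon+r^2)^{1/2}$, drop the nonnegative second-order term, and let $\varepsilon\to0$. The set $\{s:r_s=0\}$ is Lebesgue-null, because each coordinate of $\Pi w$ has quadratic variation $b^2s$. We obtain
$$dr\ge\big(-\nu r+\nu R-C-C\|y\|^2\big)ds+\langle n,G\,d\widetilde W\rangle.$$
With (5.1) and (5.2), this gives $\overline r\ge R-C$, and then $\overline{(r-R)^2}\le CR$. By the Cauchy–Schwarz inequality,
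$$\widetilde{\mathbf E}|D_t-R^2|\le\overline{|r-R|(r+R)}+\overline{\|y\|^2}\le CR^{3/2}.$$
For large $t$, each of the events $\{|D_t-R^2|\le4CR^{3/2}\}$ and $\{\int_0^tu\,d\widetilde W\le t/2\}$ has $\widetilde{\mathbf P}$-probability at least $3/4$. Integrating the density over their intersection proves the lemma. ∎

*Proof of Theorem 2.4. Step 1: The range of $\Lambda'$.* Let $\phi=1$, or let $\phi$ be a smooth cutoff with $\mathbf 1_{\mathbb B}\le\phi\le\mathbf 1_{\mathbb B_2}$. In both cases $\Gamma_\sigma(\phi)\ge1/M_0$. Theorem 2.2 and genericity give
$$t^{-1}\log\mathbf E[e^{\alpha tD_t}\phi(w_t)]\to\Lambda(\alpha),\qquad\alpha<\alpha_*.$$
The function $\Lambda$ is analytic, convex and nondecreasing. Since it is finite near $0$, $\mathcal J$ is good, and the upper bound follows from Chebyshev's inequality.

Now use the cutoff, and tilt $\mathbf P$ by $e^{\alpha tD_t}\phi(w_t)$. Differentiability of $\Lambda$ implies that $D_t\to x_\alpha:=\Lambda'(\alpha)$ in probability under the tilted measures. Undoing the tilt gives, for every $\delta>0$,
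$$\liminf_{t\to\infty}t^{-1}\log\mathbf P(|D_t-x_\alpha|<\delta,\ w_t\in\mathbb B_2)\ge-\mathcal J(x_\alpha). \tag{5.3}$$
Let $x_-$ and $x_+$ be the limits of $x_\alpha$ as $\alpha\to-\infty$ and $\alpha\uparrow\alpha_*$. Then (5.3) proves the lower bound on $(x_-,x_+)$. It also proves it at $x_-$, since $\mathcal J(x_\alpha)\le\mathcal J(x_-)$ for $\alpha<0$. Below $x_-$ we have $\mathcal J=\infty$.

*Step 2: The remaining half-line.* Suppose $x_+<\infty$ and $x>x_+$. Then $\mathcal J(x)=\alpha_*x-\Lambda(\alpha_*-)$. Fix $\alpha<\alpha_*$ and a large $R$, and put $\varepsilon=(x-x_\alpha)/R^2$.

Use (5.3) on $[0,(1-\varepsilon)t]$. Then use the Markov property and Lemma 5.1 on the remaining interval of length $\varepsilon t$. On the resulting event, $D_t=x+O(\delta+R^{-1/2})$. Its exponential cost is at most
$$(1-\varepsilon)\mathcal J(x_\alpha)+\varepsilon(\alpha_*R^2+1).$$
As $R\to\infty$, this tends to $\alpha_*x-\Lambda(\alpha)-(\alpha_*-\alpha)x_\alpha$, which tends to $\mathcal J(x)$ as $\alpha\uparrow\alpha_*$. This proves the lower bound for $x>x_+$. Since $\mathcal J$ is affine on $[x_+,\infty)$, it holds at $x_+$ too.

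*Step 3: The tail.* Put $x_0=\Lambda'(0)$. For $x\ge x_0$ and $\alpha<\alpha_*$,
$$\alpha x-\Lambda(\alpha)\le\mathcal J(x)\le\alpha_*(x-x_0).$$
Hence $\mathcal J(x)/x\to\alpha_*$. For $\alpha>\alpha_*$, the lower bound gives
$$\liminf_{t\to\infty}t^{-1}\log\mathbf Ee^{\alpha tD_t}\ge\sup_x(\alpha x-\mathcal J(x))=\infty.\qquad∎$$

## Appendix A. A priori estimates

These estimates are classical for regular forces [KS12, HM06]. We check them in our setting. Recall that $N=\int_0^L\|w_r\|_1^2dr$ and $a_*=\nu/(2b^2)$.

**Proposition A.1.**

1. *The solution is a continuous map from $H\times\Omega_L\times\Sigma$ to $C([0,L];H)\cap L^2(0,L;H_1)$. It is differentiable in $(w,\omega)$, with jointly continuous derivative.*
2. *For $0<\delta\le t\le L$, both $w_t$ and $J_{0,t}\xi$ stay bounded in $H_{1/2}$ when $w,\xi,\omega$ are bounded and $\sigma\in\Sigma$.*
3. *For every $\delta>0$,*
$$\sup_{t\le L}\|J_{0,t}\xi+A_tv\|\le C_\delta e^{\delta N}(\|\xi\|+\|v\|_{L^2}). \tag{A.1}$$
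4. *For $0<\eta\le\eta_0$,*
$$\mathbf E\exp\Big(\eta\|w_t\|^2+\eta\nu\int_0^t\|w_r\|_1^2dr\Big)\le e^{\eta\|w\|^2+Ct}, \tag{A.2}$$
$$\mathbf E\exp\big(\eta\|w_L\|^2+\tfrac12\eta\nu e^{-\nu L}N\big)\le C\exp(\eta e^{-\nu L}\|w\|^2). \tag{A.3}$$
5. *For $\alpha'<\alpha_*$ there is $\delta\in(0,1)$ such that, for $L\in[1,2]$,*
$$\mathbf E\exp\Big(a_*\|w_L\|_{-1}^2+\alpha'\int_0^L\|w_r\|^2dr\Big)\le Ce^{(1-\delta)a_*\|w\|_{-1}^2}. \tag{A.4}$$

*Proof.* Since $B(u,v)=\operatorname{div}(v\,\mathcal Ku)$, the Sobolev embeddings give
$$\|B(u,v)\|_{-1}\le C\min\big(\|u\|\|v\|_{1/2},\|u\|_{1/2}\|v\|\big),\qquad\|B(u,v)\|_{-5/4}\le C\|u\|\|v\|. \tag{A.5}$$
Let $z_t=\int_0^te^{\nu(t-r)\Delta}(f_\sigma(r)dr+G\,d\omega_r)$. The part coming from $f_\sigma$ is bounded in $C^{1/8}([0,L];H_{3/2})$, hence precompact in $C([0,L];H_1)$. Weak-$*$ continuity of $f_\sigma$ therefore makes $z\in C([0,L];H_1)$ continuous in $(\omega,\sigma)$. It is affine in $\omega$.

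The difference $y=w-z$ solves $\partial_ty=\nu\Delta y-B(y+z,y+z)$. By (A.5) and the energy inequality, this equation has a unique global solution in $L^2(H_1)\cap H^1(H_{-1})$, bounded for bounded data. The implicit function theorem in this space shows that $y$ depends smoothly on $(y_0,z)$. This proves item 1.

For (2.1) we have
$$|\langle\widetilde B(w,\varrho),\varrho\rangle|\le C\|w\|_1\|\varrho\|\|\varrho\|_{1/2}\le\nu\|\varrho\|_1^2+C\|w\|_1^{4/3}\|\varrho\|^2.$$
Gronwall's and Young's inequalities give (A.1). Item 2 follows from Duhamel's formula and the second bound in (A.5), since the heat semigroup maps $H_{-5/4}$ to $H_{1/2}$ with norm $O(t^{-7/8})$.

For item 4, apply Itô's formula to $a(t)\|w_t\|^2$, where $0<a\le\eta_0$. Its drift plus half its quadratic variation rate is at most $a'\|w\|^2-\frac32\nu a\|w\|_1^2+C$. The exponential supermartingale gives (A.2) with $a=\eta$, and (A.3) with $a=\eta e^{\nu(t-L)}$.

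For item 5, use $a(t)\|w_t\|_{-1}^2$ with $a=a_*(1-\delta+\delta t/L)$. The corresponding quantity is at most
$$(\delta a_*+\delta-2\nu a+2a^2b^2)\|w\|^2+C_\delta.$$
Since $2\nu a_*-2a_*^2b^2=\alpha_*$, this is at most $-\alpha'\|w\|^2+C_\delta$ for small $\delta$. ∎

## Appendix B. Non-degeneracy, irreducibility and the control

### B.1. Proof of (H1) for saturating noise

Almost every $\omega$ has covariations $[\omega_i,\omega_j]_t=\delta_{ij}t$ along the dyadic partitions of $[0,T]$. Fix such a path. Let $\varphi$ be orthogonal to the range of $A_T$, and put $p_t=J_{t,T}^*\varphi$.

By (A.5), the adjoint equation gives $p\in L^2(H_1)\cap H^1(H_{-1})$. For smooth $u$,
$$\tfrac d{dt}\langle p_t,u\rangle=-\langle p_t,\nu\Delta u+\widetilde B(w_t,u)\rangle.$$
Orthogonality means that $\langle p_t,g_l\rangle=0$ for all $t$ and $l$.

Put $y=w-G\omega$. Since $\|B(w,w)\|\le C\|w\|_{1/2}\|w\|_1$, Proposition A.1 and maximal regularity give $y\in L^2(H_2)\cap H^1(H)$ on every $[\delta,T]$.

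Suppose that $u$ is smooth and $\langle p_t,u\rangle\equiv0$. Differentiating, we get $c_0+\sum_lc_l\omega_l\equiv0$, where
$$c_0=\langle p,\nu\Delta u+\widetilde B(y,u)\rangle,\qquad c_l=\langle p,\widetilde B(g_l,u)\rangle.$$
Both arguments of each pairing lie in $L^2(H_1)\cap H^1(H_{-1})$ on $[\delta,T]$, so all coefficients are absolutely continuous there. The quadratic variation of the identity on a dyadic subinterval is $\int\sum_lc_l^2\,dt$, and it must vanish. Hence $\langle p_t,\widetilde B(g_l,u)\rangle\equiv0$ for every $l$.

By induction, $\varphi=p_T$ is orthogonal to every $E_n$. So $\varphi=0$. ∎

### B.2. Proof of (H2) for saturating noise

*Step 1: A scaling limit.* Let $u$ be smooth, $x\in\mathbb R^d$ and $\omega^t(s)=sx/t$. We claim that, as $t\to0$ and uniformly in $\sigma$,
$$\Phi_{t,\sigma}(w+t^{-1/2}u,\omega^t)-t^{-1/2}u\to w+Gx-B(u,u). \tag{B.1}$$
For smooth $\bar w$, put $\bar w_s=t^{-1/2}u+\bar w+(s/t)(Gx-B(u,u))$. On $[0,t]$ this function solves the controlled equation up to an error $O(t^{-1/2})$ in $H$, and $\|\nabla\bar w_s\|_\infty=O(t^{-1/2})$. Its distance $e(s)$ to the true solution therefore satisfies $e'\le Ct^{-1/2}(1+e)$. Hence $\limsup_{t\to0}e(t)\le\|w-\bar w\|$. Letting $\bar w\to w$ proves (B.1).

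*Step 2: Saturation.* Let $\mathcal C$ be the set of $u\in H$ with the following property: for all $w$, $\sigma$ and $\varepsilon>0$, there are $t<\varepsilon$ and $\omega$ with $\|\Phi_{t,\sigma}(w,\omega)-w-u\|<\varepsilon$. This set is closed and stable under addition. By (B.1) with $u=0$, it contains $E_0$.

Suppose that $u$ is smooth and $\mathbb Ru\subset\mathcal C$. Translate approximately by $t^{-1/2}u$, evolve freely for time $t$, and translate back. By (B.1) and continuity, $-B(u,u)\in\mathcal C$.

If $E_n\subset\mathcal C$, apply this to $\lambda g+\lambda^{-1}u$ with $g\in\mathcal G$ and $u\in E_n$. It gives $\widetilde B(g,u)-\lambda^{-2}B(u,u)\in\mathcal C$. Letting $\lambda\to\infty$ shows that $E_{n+1}\subset\mathcal C$. Thus $\mathcal C=H$.

*Step 3: The prescribed time.* Given $u$ and $r$, choose $\delta\in(0,T)$ so that the free flow keeps $\mathbb B(u,\delta)$ inside $\mathbb B(u,r/2)$ for time $\delta$, for every $\sigma$. Evolve freely until time $T-\delta$. Steer into $\mathbb B(u,\delta)$ in time less than $\delta$, and then evolve freely until $T$. The solution is continuous in $\omega$ and Wiener measure has full support, so $\mathbf P(w_T\in\mathbb B(u,r))>0$. ∎

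### B.3. The compensating control

Let $D_v$ denote differentiation in $\omega$ in the direction $\int_0^\cdot v$.

**Lemma B.1.** *Assume (H1), and fix $R,\delta>0$ and $1\le q<\infty$. For $w\in\mathbb B_R$, $\|\xi\|\le1$ and $\sigma\in\Sigma$, there are a random control $v$ and a random variable $D^*v$ such that*
$$\|J_{0,L}\xi-A_Lv\|_{L^q(\mathbf P)}\le\delta,\qquad\mathbf E[D_vX]=\mathbf E[X\,D^*v].$$
*The identity holds for every $C^1$ functional $X$ that lies in some $L^{p_1}$, $p_1>1$, together with its Cameron–Martin directional derivatives. The norm $\|v\|_{L^2(0,L)}$ and every moment of $D^*v$ are bounded uniformly in $w,\xi,\sigma$.*

*Proof.* Put $s=L/2$. Call a control *simple* if it is a finite sum $\sum_i\chi_ih_i$, where the $h_i\in L^2(s,L;\mathbb R^d)$ are deterministic and the $\chi_i$ are smooth $C_b^1$ functions of finitely many increments of $\omega$ on $[s,L]$. For such a control, Gaussian integration by parts holds with
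$$D^*v=\sum_i\Big(\chi_i\int h_i\,dW-D_{h_i}\chi_i\Big).$$

For $x=(w',\xi',\sigma)$, start the solution from $w'$ at time $s$, and put
$$e(x,v)=\mathbf E\|J_{s,L}\xi'-A_Lv\|^q.$$
We claim that the infimum of $e(x,v)$ over simple $v$ is zero. Take a dense sequence $h_j$ with $h_1=0$. Let $v_n$ be the first of $h_1,\dots,h_n$ that minimizes $\|J_{s,L}\xi'-A_Lh_j\|$. By (H1) and dominated convergence, $e(x,v_n)\to0$. Each $v_n$ takes finitely many values, so it can be approximated in $L^{2q}(\mathbf P)$ by simple controls. Since $\|A_L\|\in L^{2q}(\mathbf P)$, the claim follows.

For fixed simple $v$, the function $e(\cdot,v)$ is continuous by Proposition A.1. Hence, for any compact $K\subset H\times H$, there are finitely many simple controls such that at each $x\in K\times\Sigma$ one of them gives $e(x,v)<\delta^q/2$.

By Proposition A.1(2), (A.1) and (3.1), we can choose $K$ so that, uniformly in $w,\xi,\sigma$,
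$$\mathbf E\big[\|J_{0,L}\xi\|^q\,\mathbf 1_{\{(w_s,J_{0,s}\xi)\notin K\}}\big]\le\delta^q/2.$$
On the event $(w_s,J_{0,s}\xi)\in K$, use the first suitable control from the finite list. Otherwise take $v=0$. The Markov property gives the error bound. The choice depends only on $\omega|_{[0,s]}$, so integration by parts on $[s,L]$ remains valid. The uniform bounds hold because the list is finite. ∎

## References

[AS06] A. Agrachev, A. Sarychev, *Controllability of 2D Euler and Navier–Stokes equations by degenerate forcing*, Comm. Math. Phys. 265 (2006).

[DFGV18] D. Dragičević, G. Froyland, C. González-Tokman, S. Vaienti, *A spectral approach for quenched limit theorems for random expanding dynamical systems*, Comm. Math. Phys. 360 (2018).

[DV83] M. Donsker, S. R. S. Varadhan, *Asymptotic evaluation of certain Markov process expectations for large time IV*, Comm. Pure Appl. Math. 36 (1983).

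[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[GHM18] N. Glatt-Holtz, D. Herzog, J. Mattingly, *Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations*, Ann. PDE 4 (2018).

[Gou07] M. Gourcy, *A large deviation principle for 2D stochastic Navier–Stokes equation*, Stochastic Process. Appl. 117 (2007).

[HM06] M. Hairer, J. Mattingly, *Ergodicity of the 2D Navier–Stokes equations with degenerate stochastic forcing*, Ann. of Math. 164 (2006).

[HM08] M. Hairer, J. Mattingly, *Spectral gaps in Wasserstein distances and the 2D stochastic Navier–Stokes equations*, Ann. Probab. 36 (2008).

[JNPS15] V. Jakšić, V. Nersesyan, C.-A. Pillet, A. Shirikyan, *Large deviations from a stationary measure for a class of dissipative PDEs with random kicks*, Comm. Pure Appl. Math. 68 (2015).

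[JNPS18] V. Jakšić, V. Nersesyan, C.-A. Pillet, A. Shirikyan, *Large deviations and mixing for dissipative PDEs with unbounded random kicks*, Nonlinearity 31 (2018).

[JNPS21] V. Jakšić, V. Nersesyan, C.-A. Pillet, A. Shirikyan, *Large deviations and entropy production in viscous fluid flows*, Arch. Ration. Mech. Anal. 240 (2021).

[KNS20] S. Kuksin, V. Nersesyan, A. Shirikyan, *Exponential mixing for a class of dissipative PDEs with bounded degenerate noise*, Geom. Funct. Anal. 30 (2020).

[KS12] S. Kuksin, A. Shirikyan, *Mathematics of Two-Dimensional Turbulence*, Cambridge Univ. Press, 2012.

[LL22] R. Liu, K. Lu, *Exponential mixing and limit theorems of quasi-periodically forced 2D stochastic Navier–Stokes equations in the hypoelliptic setting*, arXiv:2205.14348.

[LL23] R. Liu, K. Lu, *Large deviations for 2D stochastic Navier–Stokes equations driven by a periodic force and a degenerate noise*, arXiv:2307.05570.

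[LL26] R. Liu, K. Lu, *Spectral gap for the three-dimensional damped cubic wave equation with degenerate noise*, arXiv:2608.28459.

[LLL26] Z. Lian, R. Liu, K. Lu, *Unique ergodicity for the projective process of the 2D Navier–Stokes equation with nondegenerate noise*, arXiv:2608.18075.

[LLSW26] R. Liu, K. Lu, L. Shi, B. Wang, *Exponential mixing and Freidlin–Wentzell large deviation principle for Markov cocycles*, arXiv:2607.06242.

[Mar86] C. Marchioro, *An example of absence of turbulence for any Reynolds number*, Comm. Math. Phys. 105 (1986).

[MN18] D. Martirosyan, V. Nersesyan, *Multiplicative ergodic theorem for a non-irreducible random dynamical system*, arXiv:1801.09440.

[MP06] J. Mattingly, É. Pardoux, *Malliavin calculus for the stochastic 2D Navier–Stokes equation*, Comm. Pure Appl. Math. 59 (2006).

[Ner19] V. Nersesyan, *Large deviations for the Navier–Stokes equations driven by a white-in-time noise*, Ann. H. Lebesgue 2 (2019).

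[NPX23] V. Nersesyan, X. Peng, L. Xu, *Large deviations principle via Malliavin calculus for the Navier–Stokes system driven by a degenerate white-in-time noise*, J. Differential Equations 362 (2023).

[WHZ26] X. Wang, J. Huang, J. Zhang, *Large deviation principle for occupation measures of the 2D stochastic Boussinesq equations with highly degenerate noise*, arXiv:2611.40466.

[Zha25] M. Zhao, *Level-3 large deviations for the white-forced 2D Navier–Stokes system in a bounded domain*, arXiv:2506.14119.
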